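\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\usepackage{enumerate}

\title{Excluded Standard Examples and Paths of Length Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short counting proof that, for fixed $k\geq 3$, an $n$-element
poset with no induced $S_k$ has dimension $o(n)$. The proof uses no Ramsey
theory, no probability and no reduction to height two, and it saves a power
of $n$.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a poset goes back to Dushnik and Miller \cite{DM}. A
\emph{realizer} of a finite poset $P$ is a family of linear extensions whose
intersection is $P$, and the \emph{dimension} $\dim(P)$ is the least size of
a realizer. The book \cite{Tro} is a general reference.

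The \emph{standard example} $S_k$ has elements
$a_1,\ldots,a_k,b_1,\ldots,b_k$, and its only strict relations are $a_i<b_j$
for $i\neq j$. A poset is \emph{$S_k$-free} if none of its induced subposets
is isomorphic to $S_k$.

By a theorem of Hiraguchi \cite{Hir}, a poset on $n\geq 4$ elements has
dimension at most $n/2$, and the standard examples attain this bound.
Bir\'o, F\"uredi, and Jahanbekam \cite{BFJ} conjectured that dimension close
to $n/2$ forces a standard example of linear size. That turned out to be
false \cite{BHPT}, but Bir\'o, Hamburger, and P\'or \cite{BHP} proved that
excluding any fixed $S_k$ brings the dimension down to $o(n)$.

\medskip

We know of two proofs of this theorem. Both pass to a poset of height two by
means of Kimble's split. The original one finds a homogeneous set by the
hypergraph Ramsey theorem, builds linear extensions for it from a random
binary matrix, and removes such sets one at a time. The second is due to
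Hodor, Micek, and Trotter \cite{HMT}, and gives the much stronger bound
\begin{equation}\label{eq:hmt}
O_k(n^{\alpha_k}\ln n),\qquad\text{where }\alpha_k=1-\frac{1}{2^{k-1}-1}.
\end{equation}
It cuts the minimal elements into blocks, isolates an exceptional set in
each block, and combines weighted families of linear orders obtained by
induction and by random marking. The resulting fractional realizer is then
rounded by sampling.

\medskip

In this paper we look for just one good linear extension at a time. This
amounts to finding a large acyclic set in a certain digraph. If some
non-arc of the digraph is spanned by many paths of length two, then their
midpoints avoid a smaller standard example, and induction applies. If not,
then a one-line count gives a vertex of small out-degree, and a greedy choice
succeeds. The bound obtained agrees with \eqref{eq:hmt} for $k=3$ and has a
weaker exponent for $k\geq 4$. A refinement at the end, which the main proof
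does not need, recovers \eqref{eq:hmt} for every $k$.

The closest earlier work is \cite{HMT}. The step that lowers $k$ by one
appears in Section~3.3 of that paper, and it drives the induction there too.
The digraph is the usual one of alternating cycles, due to Trotter and Moore
\cite{TM}. Counting the arcs that start in an out-neighborhood is a familiar
device from work on the Caccetta--H\"aggkvist conjecture \cite{CH}, and our
last step is the standard greedy covering argument \cite{Lov}. Everything we
use is proved below.

\medskip

Our digraphs are finite and have no loops or parallel arcs, but they may have
cycles of length two. We write $u\to v$ for an arc. A set of vertices is
identified with the subdigraph it induces, and it is \emph{acyclic} if it
contains no directed cycle.

\section{Preliminaries}

\begin{definition}
For $k\geq 3$, let $D(n,k)$ be the largest dimension of an $S_k$-free poset
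on $n$ elements.
\end{definition}

We prove the theorem of \cite{BHP} in the following explicit form.

\begin{theorem}\label{thm:main}
For all $k\geq 3$ and $n\geq 2$,
\[
D(n,k)\leq\left\lceil 16\,n^{1-3^{2-k}}\ln n\right\rceil .
\]
In particular, $D(n,k)=o(n)$ for every fixed $k\geq 3$.
\end{theorem}

The proof is completed in Section~\ref{sect:realizers}.

From now on $P$ is a poset on $n\geq 2$ elements, and a \emph{pair} always
means an ordered pair $(a,b)$ of elements of $P$ with $a\not\leq b$. A linear
extension \emph{reverses} the pair $(a,b)$ if it puts $b$ below $a$. Linear
extensions that between them reverse every pair form a realizer. We turn the
set of all pairs into a digraph by the rule
\[
(a,b)\to(a',b')\quad\text{if and only if}\quad a\leq b'.
\]
There are no loops, by the definition of a pair. The first lemma is one
direction of the criterion of Trotter and Moore \cite{TM}.

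\begin{lemma}\label{lemma:reverse}
The members of an acyclic set of pairs can be reversed by a single linear
extension.
\end{lemma}
\begin{proof}
Number the pairs $(a_1,b_1),\ldots,(a_r,b_r)$ so that every arc goes from a
larger index to a smaller one. Then $a_i\not\leq b_j$ whenever $i\leq j$.
Label each $z\in P$ with the least $i$ such that $a_i\leq z$, or with $r+1$
if there is none. Labels do not increase as we go up in $P$. So we get a
linear extension by listing $P$ from the bottom up in decreasing order of
labels, breaking ties by a fixed linear extension. It puts $b_j$ below $a_j$,
since the label of $b_j$ exceeds $j$ and that of $a_j$ does not.
\end{proof}

A \emph{$k$-pattern} is a list of pairs $(a_1,b_1),\ldots,(a_k,b_k)$ with
$a_i\leq b_j$ for all $i\neq j$. Thus a $1$-pattern is just a pair. The next
observation is close to \cite[Lemma~4.3]{BHP}.

\begin{lemma}\label{lemma:pattern}
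If $k\geq 3$, then the elements of a $k$-pattern induce $S_k$.
\end{lemma}
\begin{proof}
Let $i\neq j$. If $a_i\leq a_j$ or $b_j\leq b_i$, then $a_i\leq b_i$, which
is false. If $b_j\leq a_i$, where now $i=j$ is allowed, then any
$\ell\notin\{i,j\}$ gives $a_\ell\leq b_j\leq a_i\leq b_\ell$, which is also
false. So the $2k$ elements are distinct and have exactly the relations
of~$S_k$.
\end{proof}

\section{Acyclic sets}

The key computation concerns arbitrary digraphs.

\begin{lemma}\label{lemma:count}
Let $G$ be a nonempty digraph on at most $m$ vertices. Suppose that whenever
$u\not\to w$, including the case $u=w$, at most $t$ vertices $v$ satisfy
$u\to v\to w$. Then $G$ has a vertex of out-degree at most $\sqrt{2mt}$.
\end{lemma}
\begin{proof}
Let $u$ have minimum out-degree $d$, and let $N$ be its set of out-neighbors.
At least $d^2$ arcs start in $N$. At most $\binom d2$ of them end in $N$ and
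lie on no cycle of length two. Let $v\to w$ be any of the others. If
$w\notin N$, then $u\to v\to w$ and $u\not\to w$. If $w\in N$, then
$w\to v\to w$. In either case at most $t$ such arcs end at $w$. Hence
\[
d^2\leq\binom d2+mt\leq\frac{d^2}{2}+mt. \qedhere
\]
\end{proof}

We return to the digraph of pairs. Grouping the members of a set of pairs by
their first coordinate partitions the set into \emph{rows}. All pairs in a
row have the same out-neighbors, and none of these is in the row itself.

\begin{lemma}\label{lemma:greedy}
Let $F$ be a set of $m\geq 1$ pairs with at most $h$ rows. If every nonempty
subset of $F$ has minimum out-degree at most $\varepsilon m$, then $F$ has an
acyclic subset of size at least $m/(2+4\varepsilon h)$.
\end{lemma}
\begin{proof}
Start with $G=F$ and $T=\emptyset$. While $G$ is nonempty, choose a row $R$
of $G$ with at most $\varepsilon m$ out-neighbors in $G$, and do the
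following.
\begin{enumerate}[i)]
\item If $|R|<m/(2h)$, discard $R$ from $G$.
\item Otherwise move $R$ from $G$ to $T$, and discard its out-neighbors
from $G$.
\end{enumerate}
Every arc within $T$ leads to a row that was moved earlier, so $T$ is
acyclic. There are at most $h$ steps of the first kind, and together they
discard at most $m/2$ pairs. A step of the second kind discards at most
$\varepsilon m\leq 2\varepsilon h|R|$ pairs. Therefore
$m\leq m/2+(1+2\varepsilon h)|T|$.
\end{proof}

\begin{lemma}\label{lemma:acyclic}
Let $k\geq 2$ and $\delta=n^{-3^{2-k}}$. Let $A,B\subseteq P$ be such that
$A\times B$ contains no $k$-pattern. Then every set $F\subseteq A\times B$ of
$m\geq 1$ pairs has an acyclic subset of size at least $m/(8\delta n)$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $u,w\in F$ with $u\not\to w$. Write $x$ for the
first coordinate of $u$ and $y$ for the second coordinate of $w$, so that
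$x\not\leq y$. Every $v\in F$ with $u\to v\to w$ lies in
\begin{equation}\label{eq:between}
\{a\in A: a\leq y\}\times\{b\in B: x\leq b\}.
\end{equation}
This product contains no $(k-1)$-pattern, because adding $(x,y)$ to one would
give a $k$-pattern in $A\times B$. In particular, if $k=2$, there is no
such $v$.

Suppose that for some choice of $u\not\to w$ there are more than $\delta^2m$
such $v$. Then $k\geq 3$, and we apply the induction hypothesis to the set of
these $v$. Lowering $k$ by one replaces $\delta$ with $\delta^3$, so we get
an acyclic set of size at least
\[
\frac{\delta^2m}{8\delta^3n}=\frac{m}{8\delta n}.
\]

Otherwise Lemma~\ref{lemma:count}, with $t=\delta^2m$, shows that every
nonempty subset of $F$ has minimum out-degree at most $\sqrt2\,\delta m$. By
Lemma~\ref{lemma:greedy} with $h=n$, there is an acyclic set of size at least
$m/(2+4\sqrt2\,\delta n)$. This is at least $m/(8\delta n)$, since
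$\delta n\geq 1$.
\end{proof}

\section{Realizers}\label{sect:realizers}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P$ be $S_k$-free, and put $s=8n^{1-3^{2-k}}$. By
Lemma~\ref{lemma:pattern}, $P\times P$ contains no $k$-pattern. So by
Lemmas~\ref{lemma:acyclic} and~\ref{lemma:reverse}, for every set of pairs
there is a linear extension that reverses at least a $1/s$ fraction of them.
Apply this repeatedly to the pairs not yet reversed. After
$j=\lceil 2s\ln n\rceil$ steps, their number is less than
\[
n^2(1-1/s)^j\leq n^2e^{-j/s}\leq 1.
\]
Thus the $j$ linear extensions form a realizer. \qed

\subsection{A better exponent}

The exponent $\alpha_k$ of \cite{HMT} comes out of the same count if we also
keep track of the number of rows, as that paper does with the number of
minimal elements.

\begin{lemma}\label{lemma:refined}
In the setting of Lemma~\ref{lemma:acyclic}, let $M$ be the largest size of
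an acyclic subset of $F$. Then $m\leq 10M|A|^{\alpha_k}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:acyclic} settles the case $k=2$. Let $k\geq 3$, and write
$h=|A|$, $\alpha=\alpha_k$ and $\beta=\alpha_{k-1}$. Then $0\leq\beta<1$ and
$2-\alpha=\alpha(2-\beta)$. Assume for a contradiction that $m>10Mh^\alpha$.

Let $G\subseteq F$ have minimum out-degree $d>0$. Let each row of $G$ select
exactly $d$ of its out-neighbors in $G$, and mark all arcs from the row to
these. If $h_w$ rows select $w$, then $\sum_{w\in G}h_w\leq dh$. Given
$u,w\in G$ with $u\not\to w$, consider the $v\in G$ such that $u\to v\to w$
and the second arc is marked. They lie in the product \eqref{eq:between} and
occupy at most $h_w$ rows. By induction there are at most $10Mh_w^\beta$ of
them, where $0^0=1$.

Now repeat the count of Lemma~\ref{lemma:count} for the $d^2$ marked arcs
that start in $N$. Together with concavity and $|G|\leq m$, it gives
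\[
\frac{d^2}{2}\leq 10M\sum_{w\in G}h_w^\beta
\leq 10Mm\left(\frac{dh}{m}\right)^{\beta}
\leq\frac{m^2}{h^{\alpha}}\left(\frac{dh}{m}\right)^{\beta}.
\]
Hence $(dh/m)^{2-\beta}\leq 2h^{2-\alpha}=2h^{\alpha(2-\beta)}$, and so
$d\leq 2h^{\alpha-1}m$. Lemma~\ref{lemma:greedy} now yields
$m\leq(2+8h^\alpha)M\leq 10Mh^\alpha$, a contradiction.
\end{proof}

We may therefore take $s=10n^{\alpha_k}$ in the proof of
Theorem~\ref{thm:main}. This gives \eqref{eq:hmt} with a constant that does
not depend on $k$.

\begin{corollary}
For all $k\geq 3$ and $n\geq 2$, every poset on $n$ elements with dimension
greater than $\lceil 20\,n^{\alpha_k}\ln n\rceil$ contains an induced $S_k$.
\end{corollary}

\end{document}
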